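\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{Thm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cd}[1]{{\rm cd}(#1)}
\newcommand{\V}[1]{{\rm V}(#1)}
\newcommand{\SL}[1]{{\rm SL}_2(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}

\begin{document}

\title[Degree graphs with a cut-vertex: a short proof]{Character degree graphs with a cut-vertex: a short proof for the composition factor $\SL{2^a}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The character degree graph of a finite group has as vertices the primes that divide some irreducible character degree, two primes being joined when their product divides such a degree. Dolfi, Pacifici and Sanus classified the groups with a composition factor $\SL{2^a}$ for which this graph is connected and has a cut-vertex. We give a short proof of their classification, without machine computation. The main point is that a single missing edge between prime divisors of $|\SL{2^a}|$ already forces the structure of the solvable residual. We also show that one of the conditions in the classification is redundant.
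\end{abstract}

\maketitle

\section{Introduction}

Let $\cd G$ be the set of irreducible character degrees of a finite group $G$, and let $\V G$ be the set of primes dividing some member of $\cd G$. The {\it character degree graph} $\Delta(G)$ has vertex set $\V G$, and it joins two distinct primes when their product divides a member of $\cd G$. A vertex is {\it complete} if it is adjacent to all the others. If $\Delta(G)$ is connected, a vertex $p$ is a {\it cut-vertex} when the graph $\Delta(G)-p$ obtained by deleting it is disconnected.

Lewis and White \cite{LW} described the non-solvable groups with a disconnected degree graph. Those whose graph has a cut-vertex were determined by Dolfi, Pacifici, Sanus and Sotomayor in the series \cite{I,II,III}. Its last paper handles the composition factor $\SL{2^a}$, and our aim is to give a simpler proof of the two main theorems of that paper.

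Four modules occur in the statements, each viewed over its prime field:
\begin{itemize}
\item $V_0$, the natural module $\F_{2^a}^{\,2}$ for $\SL{2^a}$;
\item $V_1=\F_2^4$, on which $\SL4$ acts as $\Omega_4^-(2)\le{\rm SL}_4(2)$;
\item $W_5=\F_5^2$, the natural module for $\SL5$;
\item $W_3=\F_3^4$, on which $\SL5$ acts as a subgroup of ${\rm SL}_4(3)$.
\end{itemize}
We write $R$ for the solvable radical of $G$ and $K$ for its solvable residual, that is, the last term of its derived series. The set of prime divisors of $|G|$ is $\pi(G)$.

\begin{Thm1}
Let $G$ have a composition factor $S\cong\SL{2^a}$ with $a\ge3$, and let $p$ be a prime. The graph $\Delta(G)$ is connected with cut-vertex $p$ precisely when $G/R$ is almost simple with socle $S$, $\V G=\pi(G/R)\cup\{p\}$, and one of these situations occurs.
\begin{enumerate}[\upshape(a)]
\item $K\cong S$, so that $K$ is minimal normal in $G$. Either $p=2$ and $\V{G/K}\cup\pi(G/KR)=\{2\}$; or $p\ne2$, $\V{G/K}=\{p\}$ and $|G:KR|$ is odd.
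\item $G$ has a minimal normal subgroup $L\le K$ with $K/L\cong S$ and $L\cong V_0$. Moreover $p\ne2$, $\V{G/K}=\{p\}$, $|G:KR|$ is odd, and $T'=(T\cap K)'$ for a Sylow $2$-subgroup $T$ of $G$.
\end{enumerate}
When this happens, $p$ is complete and there is no other cut-vertex.
\end{Thm1}

\begin{Thm2}
Let $G$ have a composition factor $S\cong\SL4$, and let $p$ be a prime. The graph $\Delta(G)$ is connected with cut-vertex $p$ precisely when $G/R$ is almost simple with socle $S$, $\V G=\{2,3,5\}\cup\{p\}$, and one of these situations occurs.
\begin{enumerate}[\upshape(a)]
\item $K\cong\SL4$ or $K\cong\SL5$, and $\V{G/K}=\{p\}$. If $p=5$, then $K\cong\SL4$ and $G=K\times R$.
\item $G=KR$ has a minimal normal subgroup $L\le K$ with $K/L\cong\SL4$, and
\begin{enumerate}[\upshape(i)]
\item $L\cong V_0$, $p\ne2$ and $\V{G/K}=\{p\}$; or
\item $L\cong V_1$, $p=5$, $G=K\times\cent GK$ and $\V{\cent GK}=\V{G/K}\subseteq\{5\}$.
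\end{enumerate}
\item $G$ has a minimal normal subgroup $L\le K$ with $K/L\cong\SL5$, and
\begin{enumerate}[\upshape(i)]
\item $L\cong W_5$, $p\ne5$ and $\V{G/K}=\{p\}$; or
\item $L\cong W_3$, $p=2$ and $\V{G/K}\subseteq\{2\}$.
\end{enumerate}
\end{enumerate}
When this happens, $p$ is complete and there is no other cut-vertex.
\end{Thm2}

Most of \cite{III} is spent on the structure of $K$. For $a\ge3$ the authors go through the subgroups of $\SL{2^a}$ as candidates for inertia groups, using orbit theorems from \cite{I,II}, primitive prime divisors, a vanishing theorem for second cohomology, and computer calculations. The case $a=2$ is treated separately, again partly by computer.

We retain from the cut-vertex only the fact that two primes of $\pi(S)$ are non-adjacent, and we treat all $a\ge2$ together (Theorem~\ref{residual}). The case analysis is replaced by three observations. In odd characteristic, an eigenvector of a Sylow $2$-subgroup has an orbit whose length involves every prime of $\pi(S)$. In characteristic $2$, involutions act freely on the non-trivial irreducible modules, so linear characters extend to their inertia groups. Finally, counting the fixed points of one involution identifies the module. The free action also shows that the condition on $T$ in Theorem~1(b) follows from the others (Lemma~\ref{isolate}).

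Several ideas are taken from \cite{III}: the plan of studying first $K$ and then $G$, the passage to two chief factors and the hyperplane argument in Step~(a) below (used there for $a=2$), and the treatment of odd primes in Lemma~\ref{isolate}. Counting vectors according to the Sylow subgroups that fix them is a method of \cite{C} and \cite{II}. No result of \cite{I,II,III} is assumed. All groups are finite.

\section{Preliminaries}

Our reference for character theory is \cite{Is}. We use without comment Clifford theory, Gallagher's theorem, and the It\^o--Michler theorem: a prime $r$ lies outside $\V G$ if and only if $G$ has an abelian normal Sylow $r$-subgroup. The degree graph of a quotient or of a subnormal subgroup of $G$ is a subgraph of $\Delta(G)$.

Let $N\trianglelefteq G$, $\theta\in\irr N$ and $I=I_G(\theta)$. For $\chi\in\irr{G|\theta}$, the ratio $\chi(1)/\theta(1)$ is a multiple of $|G:I|$ and a divisor of $|G:N|$. Moreover, $\theta$ extends to $I$ if $I/N$ has trivial Schur multiplier, if $N$ is abelian and complemented in $G$, or if $N$ is an abelian $2$-group and $\theta$ extends to a Sylow $2$-subgroup of $I$ (see \cite[6.26, 11.7, 11.29]{Is}).

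From now on $q=2^a\ge4$, $S=\SL q$, $U$ is a Sylow $2$-subgroup of $S$, and $B=\norm SU$.

\begin{rem}\label{facts}
The following facts are classical (see \cite[II.8, V.25]{Hu} and \cite[\S38]{D}).
\begin{enumerate}[(a)]
\item $|S|=q(q^2-1)$. The group $U$ is elementary abelian of order $q$, and its $q+1$ conjugates pairwise intersect trivially. The group $B$ is Frobenius, with kernel $U$ and cyclic complement of order $q-1$, and it contains every proper subgroup of $S$ containing $U$. The elements of even order are involutions, and they form one class of size $q^2-1$.
\item If a prime $s$ divides $q-\epsilon$, where $\epsilon=\pm1$, then the normalizer of a Sylow $s$-subgroup is dihedral of order $2(q-\epsilon)$. So there are $q(q+\epsilon)/2$ Sylow $s$-subgroups and, by double counting, each involution normalizes exactly $q/2$ of them. It inverts those that it normalizes.
\item $\cd S=\{1,q-1,q,q+1\}$, and ${\rm Out}(S)$ is cyclic of order $a$, generated by the Frobenius map. There is one irreducible character of degree $q$ and, for $q=4$, one of degree $5$. These extend to ${\rm Aut}(S)$, as they come from its doubly transitive actions on $q+1$ and on $6$ points.
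\item The Schur multiplier of $S$ is trivial for $q>4$, and the covering group of $\SL4\cong A_5$ is $\SL5$. The faithful irreducible characters of $\SL5$ have degrees $2,4,6$, and its Sylow subgroups are $Q_8,C_3,C_5$; so all its subgroups have trivial multiplier. Its non-trivial subgroups of odd order are its ten Sylow $3$-subgroups and its six Sylow $5$-subgroups. A proper subgroup containing $Q_8$ is isomorphic to $Q_8$ or $\SL3$.
\end{enumerate}
\end{rem}

\begin{rem}\label{modules}
The group $S$ is transitive on the non-zero vectors of $V_0$, and their stabilizers are the Sylow $2$-subgroups. The subspace $\cent{V_0}U$ has order $q$ and equals $\cent{V_0}t=[V_0,t]$ for every $1\ne t\in U$; each of its other cosets is a $U$-orbit.

The module $V_1$ consists of the vectors of even weight in the permutation module $\F_2^5$ of $A_5$. Its non-zero vectors form two orbits, with stabilizers $A_4$ and $S_3$. It is the Steinberg module, so it is projective and absolutely irreducible.

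The module $W_3$ is the only faithful irreducible $\F_3\SL5$-module of dimension $4$, and it comes from the embedding $\SL5<\SL9$ (see \cite{Atlas}). In $W_\ell$, the stabilizer of each non-zero vector is a Sylow $\ell$-subgroup. For $\ell=3$ this holds because stabilizers have odd order and each of the ten Sylow $3$-subgroups fixes eight non-zero vectors.

All four modules are self-dual, so these remarks also apply to their character groups.
\end{rem}

\begin{lemma}\label{char2}
Let $V$ be a non-trivial irreducible $\F_2S$-module, and let $F={\rm End}_S(V)$.
\begin{enumerate}[\upshape(a)]
\item $F$ is a subfield of $\F_q$, $|\cent VU|=|F|$, and $|V|\ge q^2$.
\item If $\dim_FV=2$, then $V\cong V_0$. If $q=4$, then $V\cong V_0$ or $V\cong V_1$.
\item $|\cent Vg|\le|V|^{1/2}$ for $1\ne g\in S$. If $t$ is an involution, then $\cent Vt=[V,t]$ has order $|V|^{1/2}$.
\end{enumerate}
\end{lemma}

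\begin{proof}
Let $E_j$ be the twist of $\F_q^2$ by $x\mapsto x^{2^j}$. By Brauer and Nesbitt \cite{BN}, the absolutely irreducible $S$-modules in characteristic $2$ are the pairwise non-isomorphic modules $E_J=\bigotimes_{j\in J}E_j$, for $J\subseteq\{0,\dots,a-1\}$. Hence $F\subseteq\F_q$ and $V\otimes_F\F_q\cong E_J$ with $J\ne\emptyset$. Also $|F|=2^d$, where $d$ is the least positive integer with $J+d=J$ modulo $a$. This gives (b). As $d|J|\ge a$, we also have $\dim_{\F_2}V=d\,2^{|J|}\ge2a$.

In the tensor basis $(e_I)_{I\subseteq J}$, the unitriangular matrix with entry $x$ maps $\sum c_Ie_I$ to a vector with $e_\emptyset$-coordinate $\sum c_Ix^{n(I)}$, where $n(I)=\sum_{j\in I}2^j<q$. This is independent of $x\in\F_q$ only if $c_I=0$ for all $I\ne\emptyset$. So $\dim_F\cent VU=1$, and (a) follows.

Write $E_J=E_j\otimes Y$. For an involution $t$, the module $E_j$ is free over $\langle t\rangle$, hence so is $E_J$. An element $g\ne1$ of odd order has two distinct eigenvalues on $E_j$, so its fixed space on $E_J$ has the dimension of the sum of two distinct eigenspaces on $Y$. This proves (c).
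\end{proof}

We quote two general results. Like the It\^o--Michler theorem and the solvability of outer automorphism groups of simple groups, they depend on the classification of finite simple groups.

\begin{theorem}\label{quoted}
Let $G$ be a group.
\begin{enumerate}[\upshape(a)]
\item {\rm(\cite[Lemma~4.2]{TV})} If $G/N$ is non-abelian simple and $\theta\in\irr N$, then $\theta$ extends to $G$, or $\chi(1)/\theta(1)$ has two distinct prime divisors for some $\chi\in\irr{G|\theta}$.
\item {\rm(\cite[Proposition~2.10]{DKP})} Let $M$ be a non-abelian minimal normal subgroup of $G$, and let $C=\cent GM$. For each $r\in\pi(G/C)$ there is $\theta\in\irr M$ such that $r$ divides the degree of every character in $\irr{G|\theta}$. If $M$ is not simple, then $\Delta(G/C)$ is a complete graph.
\end{enumerate}
\end{theorem}

The next lemma, together with the end of the proof of Proposition~\ref{common}, recovers what we need of \cite[Theorem~3.15]{I}.

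\begin{lemma}\label{reduction}
If $G$ is non-solvable and $\Delta(G)-p$ is disconnected, then $G/R$ is almost simple, and
\begin{equation}\tag{$*$}
\text{no vertex $r\ne p$ is adjacent to every prime in $\pi(G/R)-\{p,r\}$.}
\end{equation}
\end{lemma}

\begin{proof}
A vertex $r\notin\pi(G/R)$ divides $\theta(1)$ for some $\theta\in\irr R$. Apply Theorem~\ref{quoted}(a) to a subnormal subgroup $X$ with $X/R$ non-abelian simple. Whether or not $\theta$ extends to $X$, we find that $r$ has two neighbours in $\pi(X/R)$. Thus $\pi(G/R)$ meets every component of $\Delta(G)-p$. This gives $(*)$, and shows that $\Delta(G/R)-p$ is disconnected.

So assume $R=1$, and let $M_1,\dots,M_n$ be the minimal normal subgroups of $G$. Each $r\in\pi(G)$ divides $|G:\cent G{M_i}|$ for some $i$, and we may take any $i$ with $r\in\pi(M_i)$. Take $\theta\in\irr{M_i}$ as in Theorem~\ref{quoted}(b). The characters over $\theta\times\varphi$, for $\varphi\in\irr{M_j}$ and $j\ne i$, show that $r$ is equal or adjacent to every prime of $\pi(M_j)$. If $n>1$, this makes $\Delta(G)-p$ connected. Hence $n=1$, and $M_1$ is simple by Theorem~\ref{quoted}(b).
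\end{proof}

\section{The structure of the solvable residual}

This section proves the following result. It strengthens \cite[Theorem~3.1]{III}, where a cut-vertex is assumed.

\begin{theorem}\label{residual}
Let $K$ be a perfect group with solvable radical $N$ and $K/N\cong S$, and set $L=[N,K]$. Assume that $\pi(S)$ is not a clique of $\Delta(K)$. Then $K/L\cong S$, or $q=4$ and $K/L\cong\SL5$. If $L\ne1$, then $L$ is minimal normal in $K$ and $(K/L,L)$ is one of
\[(S,V_0),\qquad(\SL4,V_1),\qquad(\SL5,W_5),\qquad(\SL5,W_3).\]
\end{theorem}

We need one lemma for odd characteristic and one for characteristic $2$.

\begin{lemma}\label{odd}
Let $A\ne1$ be an abelian group of odd order.
\begin{enumerate}[\upshape(a)]
\item If $A$ is a non-trivial irreducible $S$-module, then $S$ has an orbit of length $2(q^2-1)$ on $A$.
\item Suppose that $\SL5$ acts on $A$ with no regular orbit, and that its central involution inverts $A$. Then $|A|\le16^2$. If $A$ is irreducible, then $A\cong W_3$ or $A\cong W_5$.
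\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $U$ acts non-trivially and diagonally, with eigenvalues $\pm1$. Choose a common eigenvector $v$ that $U$ does not fix. The stabilizer $H$ of $\{v,-v\}$ contains $U$, and $|H:\cent Sv|=2$. So $H\ne S$, and $H\le B$. If $H>U$, then $U\le H'$ and $H$ has no subgroup of index $2$. Hence $H=U$ and $|\cent Sv|=q/2$.

(b) The stabilizer of a non-trivial element has odd order, so it is one of the sixteen Sylow subgroups $P$ of odd order. The groups $\cent AP$ therefore cover $A$ and pairwise intersect trivially. Comparing two conjugates gives $|\cent AP|\le|A|^{1/2}$, whence $|A|\le16|A|^{1/2}$.

Let $A$ be irreducible, of order $r^n$ with $r$ prime. It is faithful, and $n$ is even because the involution has determinant $1$. So $|A|=3^4$, giving $W_3$, or $n=2$. In the latter case $\SL5$ embeds in $\SL r$, and a non-trivial element fixing a non-zero vector has order $r$. Thus $r\in\{3,5\}$. As $\SL3$ is solvable, $A\cong W_5$.
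\end{proof}

\begin{lemma}\label{even}
Let $L\trianglelefteq K$ with $K/L\cong S$, and suppose that $L$ is a non-trivial irreducible $\F_2S$-module. Then every $\lambda\in\irr L$ extends to $I_K(\lambda)$, and $q^2-1\in\cd K$.
\end{lemma}

\begin{proof}
Let $T$ be a Sylow $2$-subgroup of $I_K(\lambda)$. For $t\in T-L$ we have $t^2\in\cent Lt=[L,t]\le\ker\lambda$, by Lemma~\ref{char2}(c). So $T/\ker\lambda$ is elementary abelian. Hence $\lambda$ extends to $T$, and then to $I_K(\lambda)$.

Now choose $\lambda\ne1_L$ fixed by $U$. Its stabilizer in $S$ lies in $B$; if it has order $qe$, then it has an irreducible character of degree $e$. Thus $K$ has one of degree $e\cdot(q^2-1)/e$.
\end{proof}

\begin{rem}\label{degrees}
Let $(K/L,L)$ be one of the four pairs in Theorem~\ref{residual}. Lemma~\ref{even} and Remark~\ref{modules} give the following information.
\begin{itemize}
\item If $L\cong V_0$, then $q^2-1\in\cd K$.
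\item If $L\cong V_1$, then $\cd K=\{1,3,4,5,10,15,20\}$.
\item If $L\cong W_5$, then $6\in\cd K$.
\item If $L\cong W_3$, then $6\in\cd K$ and $40$ divides a member of $\cd K$.
\end{itemize}
In each case, any non-adjacent pair in $\pi(S)$ includes the prime dividing $|L|$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{residual}]
The group $K/L$ is a perfect central extension of $S$, which gives the first claim. The three subgroups lemma yields $L=[L,K]$, so no chief factor of the form $L/X$ is central in $K$. The hypotheses pass to $K/X$ for every normal subgroup $X\le L$ of $K$. It is therefore enough to identify $L$ when it is minimal normal, and to show that $L$ cannot consist of exactly two chief factors.

\medskip
\noindent{\bf One chief factor.} Suppose that $L$ is minimal normal. Then $A=\irr L$ is a non-trivial irreducible $K/L$-module, and no orbit length on $A$ is divisible by all the primes of $\pi(S)$. If $|L|$ is odd, Lemma~\ref{odd} shows that $K/L\cong\SL5$ and that $L$ is $W_3$ or $W_5$. So let $L$ be a $2$-group.

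Suppose that $K/L\cong\SL5$, and take $1_L\ne\lambda\in A$ fixed by a Sylow $2$-subgroup. Then $I_K(\lambda)/L$ is $Q_8$ or $\SL3$, and $\lambda$ extends to $I_K(\lambda)$. So $\cd K$ contains $30$, or both $10$ and $15$. It also contains $6$, a contradiction.

Hence $K/L\cong S$. By Lemma~\ref{even}, some odd $s\in\pi(S)$ is not adjacent to $2$. Fix an involution $t\in U$, and let $\lambda\in\cent At-\cent AU$ have stabilizer $H$ in $S$. As $U$ is the only Sylow $2$-subgroup containing $t$, the index $|S:H|$ is even. By Lemma~\ref{even}, $s$ divides neither $|S:H|$ nor any character degree of $H$. Thus $H$ contains a unique Sylow $s$-subgroup $P$ of $S$, and $t$ normalizes $P$.

Conversely, let $P$ be any of the $q/2$ Sylow $s$-subgroups normalized by $t$. Since $t$ inverts $P$, we have $P\not\le B$. So $\langle P,U\rangle=S$, and $\cent AP\cap\cent AU=1$. The groups $P\langle t\rangle$ are conjugate in $S$, so they all fix the same number $2^k$ of elements of $A$. Therefore
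\[|\cent At|-|\cent AU|=\frac q2\,(2^k-1).\]
Let $F={\rm End}_S(A)$, and apply Lemma~\ref{char2}. If $k=0$, then $|A|=|F|^2$ and $A\cong V_0$. If $k>0$, comparing $2$-parts gives $|F|=q/2$. As $F$ is a subfield of $\F_q$, this forces $q=4$ and $A\cong V_1$.

\medskip
\noindent{\bf Two chief factors.} Suppose that $M<L$ is minimal normal in $K$ and that $V=L/M$ is a chief factor. By the first part, $V$ is one of the four modules. Let $\ell$ be its characteristic. By Remark~\ref{degrees}, some $s\in\pi(S)-\{\ell\}$ is not adjacent to $\ell$ in $\Delta(K)$, and $s=3$ if $V\cong V_1$. We reach a contradiction in five steps.

\smallskip
{\bf(a)} {\it $M\le\zent L$.}

Otherwise $\cent ML=1$, so $M$ is an $\ell'$-group. By the Frattini argument, the normalizer of a Sylow $\ell$-subgroup of $L$ complements $M$ in $K$. Choose $\mu\ne1_M$ in an irreducible $V$-submodule of $\irr M$, and set $I=I_K(\mu)$. Then $(I\cap L)/M$ is a hyperplane of $V$, so $\ell$ divides $|K:I|$. Since $\mu$ extends to $I$, the group $I/M$ contains a Sylow $s$-subgroup of $K/M$ as a normal subgroup. Hence an element of order $s$ centralizes that hyperplane. It has determinant $1$ on $V$, because $K$ is perfect, so it acts unipotently and therefore trivially. But $K/L$ is faithful on $V$.

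\smallskip
{\bf(b)} {\it $L$ is a $2$-group, and so $K/L\cong S$.}

If $|M|$ and $|V|$ had different parity, then $L=M\times Q$ with $Q\trianglelefteq K$. The first part, applied to $K/M$ and $K/Q$, would give both $K/L\cong S$ and $K/L\cong\SL5$. So suppose that $|L|$ is odd. Then $K/L\cong\SL5$, and an involution $x\in N$ inverts $V$ and either inverts or centralizes $M$.

If $x$ inverts $M$, then $\cent Lx=1$, so $L$ is abelian and inverted by $x$. Also $\SL5$ is faithful on $M$, so $|L|\ge25^2$. Lemma~\ref{odd}(b) now gives an orbit of length $120$ on $\irr L$, which is impossible.

If $x$ centralizes $M$, then $M\le\zent K$ by Lemma~\ref{odd}(a). The group $L$ is not abelian, since otherwise $L/[L,x]\cong M$ would be a central chief factor. So $L$ is an extraspecial $\ell$-group. Its non-linear irreducible characters are $K$-invariant and extend to $K$. This makes $\ell$ adjacent to $s$.

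\smallskip
{\bf(c)} {\it $L$ is non-abelian.}

Otherwise $S$ acts on $A=\irr L$, and each element of $A$ is fixed by a Sylow $2$-subgroup or a Sylow $s$-subgroup. There are at most $q+1+q(q+1)/2<q^2$ such subgroups. If $M$ is not central in $K$, Lemma~\ref{char2} applies to both composition factors of $A$. It shows that $|A|\ge q^4$ and that each of these subgroups fixes at most $|A|^{1/2}$ elements. They are too few to account for $A$.

So $M$ is central of order $2$. The characters in $A$ that are non-trivial on $M$ form a coset $\Omega$ of $\irr V$. If $\Omega$ contained an orbit of odd length, the product of its members would be a $K$-invariant element of $\Omega$, against $L=[L,K]$. Hence all orbits in $\Omega$ have even length, which is then prime to $s$. If $V\cong V_0$, a Sylow $s$-subgroup fixes at most one element of $\Omega$, so $q^2\le q(q+1)/2$, which is false. If $V\cong V_1$, the orbit lengths are $10$ or $20$, whereas $|\Omega|=16$.

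\smallskip
Thus $L'=M$, and every $\theta\in\irr L$ with $M\not\le\ker\theta$ has even degree. In particular, $I_K(\theta)$ contains a Sylow $s$-subgroup of $K$.

\smallskip
{\bf(d)} {\it $V\cong V_0$.}

Suppose that $V\cong V_1$. Commutation makes $M$ a quotient of the $6$-dimensional module $\Lambda^2V_1$. An element of order $3$ has eigenvalues $1,1,\omega,\omega^2$ on $V_1$, so it has a $2$-dimensional fixed space on both $V_1$ and $\Lambda^2V_1$. Hence $V_1$ is not a composition factor of $\Lambda^2V_1$, as the other two factors would be trivial. If $M\cong V_0$, then $15$ divides $|K:I_K(\theta)|$ for $\theta$ as above, against $s=3$.

So $M$ is central, $L$ is extraspecial, and its character $\theta$ of degree $4$ is $K$-invariant. The ratios $\chi(1)/\theta(1)$, for $\chi\in\irr{K|\theta}$, are either the degrees of $A_5$ or the faithful degrees of $\SL5$. One of them is a multiple of $3$, again a contradiction.

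\smallskip
{\bf(e)} {\it The final contradiction.}

Let $T$ be a Sylow $2$-subgroup of $K$, and write $Z/M=\cent VT$. Take a $T$-invariant $\mu\in\irr M$ with $\mu\ne1_M$, and use bars for images in $T/\ker\mu$. Thus $\overline M$ is central of order $2$. We claim that $\overline Z\le\zent{\overline T}$.

For $x\in L$, the square $\bar x^2\in\overline M$ depends only on the $T$-orbit of $xM$. If $x\notin Z$, this orbit is $xZ/M$. So $(\bar x\bar z)^2=\bar x^2$ for all $z\in Z$; that is, $\bar x$ inverts $\overline Z$. As $|L:Z|\ge4$, there are $x,y\in L$ with $x,y,xy\notin Z$. Hence $\overline Z$ is elementary abelian and central in $\overline L$. Now let $t\in T-L$. Then $t^2M\in\cent Vt=Z/M$, so for $x\in L$ we have
\[1=[\bar x,\bar t^{\,2}]=[\bar x,\bar t\,]\,[\bar x,\bar t\,]^{\bar t}.\]
Thus $\bar t$ centralizes the elements $[\bar x,\bar t\,]$, which together with $\overline M$ generate $\overline Z$. The claim follows.

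If $\mu$ were $K$-invariant, then $\ker\mu=1$ and $M<Z\le\zent L$; since $V$ is irreducible, $L$ would be abelian. So $I=I_K(\mu)<K$. It follows that $I$ normalizes $T$ and $Z$, and that $I/T$ is cyclic. Let $\nu\in\irr{Z|\mu}$ and $\theta\in\irr{L|\nu}$. By the claim, $T$ fixes $\nu$, and $\theta_Z$ is a multiple of $\nu$. Hence $I_K(\theta)$ lies in $I$ and fixes $\nu$. So the Sylow $s$-subgroup of $I/T$ is non-trivial and fixes every such $\nu$. Taking quotients of these characters, we see that it fixes every character of $Z/M$. This is impossible, because the stabilizers of non-zero vectors of $V_0$ are $2$-groups.
\end{proof}

\section{Proof of Theorem 1}

The first three results of this section hold for all $q\ge4$. Whenever $G/R$ is almost simple with socle $S$, we write
\[N=K\cap R,\qquad L=[N,K],\qquad f=|G:KR|.\]
Then $f$ divides $a$, $K/N\cong S$, and $KR/N=K/N\times R/N$. In particular, $R/N$ is isomorphic to a normal subgroup of $G/K$. The three subgroups lemma gives $[R,K]\le L$. Note that, when Theorem~1 or Theorem~2 names a subgroup $L$, that subgroup equals $[N,K]$. The degrees $f(q\pm1)$ in the next lemma are a special case of \cite[Theorem~A]{W}.

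\begin{lemma}\label{complete}
Let $G/R$ be almost simple with socle $S$. Then each prime in $\V{G/K}$ is adjacent to all other primes of $\pi(G/R)$. Moreover, $f(q-1)\in\cd G$, and $f(q+1)\in\cd G$ if $q>4$.
\end{lemma}

\begin{proof}
Let $\gamma\in\irr{G/K}$. By Remark~\ref{facts}(c), $\cd G$ contains $q\gamma(1)$, and also $5\gamma(1)$ if $q=4$.

Now let $d=q\pm1$, with $d\ne5$. The irreducible characters of $S$ of degree $d$ correspond to the pairs $\{\alpha,\alpha^{-1}\}$ of non-trivial characters of a cyclic group of order $m=q\mp1$, and the Frobenius map acts by squaring. Since $2^i\not\equiv\pm1\pmod m$ for $0<i<a$, a faithful $\alpha$ gives a character $\varphi$ with inertia group $KR$ in $G$. Take $\beta\in\irr{R/N}$ under $\gamma$. Then $(\varphi\times\beta)^G$ is irreducible of degree $df\beta(1)$, and $\gamma(1)$ divides $f\beta(1)$. All the claims follow.
\end{proof}

\begin{lemma}\label{isolate}
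Let $G/R$ be almost simple with socle $S$. Assume that $L=1$, or that $(K/L,L)$ is one of $(S,V_0)$, $(\SL5,W_5)$, $(\SL5,W_3)$. Let $\ell\notin\V{G/K}$ be a prime not dividing $f|N:L|$, and suppose that $L$ is an $\ell$-group.
\begin{enumerate}[\upshape(a)]
\item If $\chi\in\irr G$ and $\ell$ divides $\chi(1)$, then $L\le\ker\chi$.
\item If $L\cong V_0$, then $T'=(T\cap K)'$ for every Sylow $2$-subgroup $T$ of $G$.
\item If $\ell=2$, or if $\ell=5$ and $q=4$, then the neighbours of $\ell$ in $\Delta(G)$ are exactly the primes in $\V{G/K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $R/N$ has an abelian normal Sylow $\ell$-subgroup, and $N/L$ is a central $\ell'$-subgroup of $R/L$. So $R/L$ also has an abelian normal Sylow $\ell$-subgroup, say $T_0/L$.

For (a) and (b) we may assume $L\ne1$. As $L$ is minimal normal, $L\le\zent{T_0}$. Let $1_L\ne\lambda\in\irr L$ and $I=I_G(\lambda)$. Then $T_1=I\cap K$ is a Sylow $\ell$-subgroup of $K$. So $T=T_0T_1$ is a Sylow $\ell$-subgroup of $G$, it is normal in $I$, and $T/L$ is abelian. It suffices for (a) to show that $\lambda$ extends to $T$. Indeed, all characters in $\irr{T|\lambda}$ are then linear, so all degrees in $\irr{G|\lambda}$ divide $|G:T|$.

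If $\ell$ is odd, then $N=L\langle x\rangle$ for an involution $x$ inverting $L$. By the Frattini argument, $\cent Gx$ complements $L$ in $G$, and so $\lambda$ extends.

If $\ell=2$, set $Z=[L,T_1]\le\ker\lambda$, and let $t\in T_1-L$. Then $t^2\in\cent Lt=Z$, so $T_1/Z$ is abelian and $T_1'=Z$. For $c\in T_0$ we have $[c,t]\in L$ and $1=[c,t^2]=[c,t][c,t]^t$, whence $[c,t]\in\cent Lt=Z$. Finally, $K$ centralizes $T_0/L$ and $L\le\zent{T_0}$, so $T_0'\le\cent LK=1$. Thus $T'=Z=T_1'$. This proves (b), and shows that $\lambda$ extends to $T$.

For (c), let $\chi\in\irr G$ have degree divisible by $\ell$, so that $\chi\in\irr{G/L}$. The normal subgroup $K/L\times T_0/L$ has index prime to $\ell$. Hence $\chi$ lies over the unique $\varphi\in\irr{K/L}$ of degree divisible by $\ell$. This degree is a power of $\ell$, and $\varphi$ extends to $G$ by Remark~\ref{facts}(c). So the members of $\cd G$ divisible by $\ell$ are exactly the numbers $\varphi(1)\gamma(1)$ with $\gamma\in\irr{G/K}$.
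\end{proof}

\begin{proposition}\label{common}
Let $G$ have a composition factor $S$, and let $\Delta(G)$ be connected with cut-vertex $p$. Then $G/R$ is almost simple with socle $S$, the set $\pi(S)$ is not a clique of $\Delta(G)$, and $K$ is as in Theorem~\ref{residual}. Moreover, $\V{G/K}\subseteq\{p\}$ and $\V G=\pi(G/R)\cup\{p\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{reduction}, $(*)$ holds and $G/R$ is almost simple. Its socle is its only non-abelian composition factor, and so is $S$. Lemma~\ref{complete} and $(*)$ give $\V{G/K}\subseteq\{p\}$.

Choose an odd prime $r\in\pi(S)-\{p\}$. If $q>4$, then $r$ is adjacent to every other prime divisor of $f$, by Lemma~\ref{complete}. If $q=4$, then $\pi(G/R)=\pi(S)$. In both cases $(*)$ shows that $\pi(S)$ is not a clique, so Theorem~\ref{residual} applies to $K$.

Finally, consider a prime $r\notin\pi(G/R)\cup\{p\}$, and let $Q$ be a Sylow $r$-subgroup of $R$. As $r\notin\V{G/K}$ and $r\nmid|N|$, the group $Q$ is abelian and $QN\trianglelefteq G$. Since $Q$ centralizes $K/L$, the subgroup $\cent LQ$ is normal in $K$. If $L\ne1$, then $r$ does not divide $|L|-1\in\{q^2-1,24,80\}$, so $\cent LQ\ne1$ and $Q$ centralizes $L$. By coprime action $Q$ centralizes $N$. Hence $Q\trianglelefteq G$ and $r\notin\V G$.
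\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\Delta(G)$ be connected with cut-vertex $p$, so that Proposition~\ref{common} applies. Here $K/L\cong S$, and $L=1$ or $L\cong V_0$.

Suppose first that $2\notin\V{G/K}\cup\pi(G/KR)$. By Lemma~\ref{isolate}(c), the neighbours of $2$ are the primes in $\V{G/K}$. Connectedness gives $\V{G/K}=\{p\}$, and so $p\ne2$. We obtain the second alternative of (a) if $L=1$. Otherwise we obtain (b), by Lemma~\ref{isolate}(b).

Suppose next that $2\in\V{G/K}\cup\pi(G/KR)$. By Lemma~\ref{complete}, $2$ is adjacent to all odd primes of $\pi(G/R)$, so $p=2$ by $(*)$. Since $f(q\pm1)\in\cd G$, an odd prime divisor of $f$ would violate $(*)$. If $L\ne1$, then $q^2-1\in\cd K$, and any odd prime of $\pi(S)$ would violate $(*)$. Thus the first alternative of (a) holds.

Conversely, assume the conditions of the theorem. By Lemma~\ref{complete}, $p$ is complete. So $\Delta(G)$ is connected and no other vertex is a cut-vertex. If $p\ne2$, then $2$ is isolated in $\Delta(G)-p$ by Lemma~\ref{isolate}(c). If $p=2$, then $KR=K\times R$, and $f$ and all the character degrees of $R$ are powers of $2$. The odd part of each member of $\cd G$ is then $1$, $q-1$ or $q+1$. In both cases $\Delta(G)-p$ is disconnected.
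\end{proof}

\section{Proof of Theorem 2}

Now $q=4$. If $G/R$ is almost simple with socle $S$, then $\pi(G/R)=\{2,3,5\}$ and $f\le2$. When $f=2$, we have $G/R\cong S_5$ and $6\in\cd G$.

\begin{proof}[Proof of Theorem 2]
Let $\Delta(G)$ be connected with cut-vertex $p$. By Proposition~\ref{common}, $\{2,3,5\}$ is not a clique and $\V{G/K}\subseteq\{p\}$. Whenever Lemma~\ref{isolate}(c) applies, connectedness gives $\V{G/K}=\{p\}$. We go through the possibilities for $L$, using $(*)$ and Remark~\ref{degrees}.

\smallskip
{\it $L=1$.} If $5\notin\V{G/K}$, then Lemma~\ref{isolate}(c) with $\ell=5$ gives (a), with $p\ne5$. If $5\in\V{G/K}$, then $p=5$, so $2$ and $3$ are not adjacent. Hence $K\cong\SL4$ and $f=1$, which gives (a) with $G=K\times R$.

\smallskip
{\it $L\cong V_0$.} Here $3$ and $5$ are adjacent, so $p\ne2$. Suppose that $f=2$. Let $1_L\ne\lambda\in\irr L$, and let $T$ be a Sylow $2$-subgroup of $I=I_G(\lambda)$. As $|G:I|=15$, every $\psi\in\irr{I|\lambda}$ has odd degree. Then $\psi_T$ has a linear constituent, so $\lambda$ extends to $T$ and hence to $I$. It follows that all character degrees of $I/L$ are odd, and so $T/L$ is abelian. But $T$ maps onto a Sylow $2$-subgroup of $S_5$, a contradiction. Thus $f=1$, and Lemma~\ref{isolate}(c) with $\ell=2$ gives (b)(i).

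\smallskip
{\it $L\cong V_1$.} Here $5$ is adjacent to $2$ and $3$, so $p=5$ and $f=1$. Since $R$ centralizes $K/L$ and ${\rm End}_S(V_1)=\F_2$, it also centralizes $L$. As $V_1$ is projective, ${\rm H}^1(S,V_1)=0$, so every automorphism of $K$ that is trivial on $L$ and on $K/L$ is induced by an element of $L$. Hence $R\le L\cent GK$. As $\zent K=1$, we get $G=K\times\cent GK$, which is (b)(ii).

\smallskip
{\it $L\cong W_5$.} Here $2$ and $3$ are adjacent, so $p\ne5$. Lemma~\ref{isolate}(c) with $\ell=5$ gives (c)(i).

\smallskip
{\it $L\cong W_3$.} Here $2$ is adjacent to $3$ and $5$, so $p=2$ and (c)(ii) holds.

\medskip
Conversely, assume the conditions of the theorem. The vertex $p$ is complete, by Remark~\ref{degrees} in cases (b)(ii) and (c)(ii), and by Lemma~\ref{complete} in the other cases. It only remains to see that $\Delta(G)-p$ is disconnected.

By Lemma~\ref{isolate}(c), this graph has the isolated vertex $2$ in case (b)(i), and the isolated vertex $5$ in case (c)(i) and in case (a) with $p\ne5$. In case (b)(ii) and in case (a) with $p=5$, the group $G$ is the direct product of $K$ and a group whose character degrees are powers of $5$. As $6$ divides no character degree of $K$, the graph $\Delta(G)$ is the path $2-5-3$.

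In case (c)(ii), Lemma~\ref{isolate}(a) with $\ell=3$ shows that every irreducible character of $G$ of degree divisible by $3$ is a character of $G/L$. By Lemma~\ref{isolate}(c), applied to $G/L$ with $\ell=5$, no such degree is divisible by $5$. Hence $\Delta(G)$ is the path $3-2-5$.
\end{proof}

\end{document}
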